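\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[left=3.5cm,top=3.5cm,right=3.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{mtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\trop}{\operatorname{trop}}

\begin{document}
\title{Dynamical tropicalisation by counting sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Babaee's theorem that the normalised preimages of a
subvariety of the complex torus under $z\longmapsto z^m$ converge to its tropical
current. The limit is computed directly, by a change of variables and the
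Cauchy--Schwarz inequality. The argument also gives a rate, and extends to every
smooth toric variety.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns the preimages of an algebraic subvariety under the map
\begin{align*}
\Phi_m:(\C^*)^n&\longrightarrow(\C^*)^n\\
(z_1,\dots,z_n)&\longmapsto(z_1^m,\dots,z_n^m),
\end{align*}
for large $m$. The simplest subvariety is a point. Its $m^n$ preimages form a
regular grid close to $(S^1)^n$, so averaging a function over them amounts to
taking a Riemann sum for the Haar measure. Babaee discovered the general
statement, in which the Haar measure is replaced by the \emph{complex tropical
current} $\sT_{\trop(Z)}$ of the tropicalisation of $Z$. The definitions are
given in Sections~\ref{sec:tropical} and~\ref{sec:toric}.

\begin{mtheorem}[{\cite[Theorems 1 and 6.1]{Bab23}}]\label{thm:intro}
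For every algebraic subvariety $Z\subseteq(\C^*)^n$ of pure dimension $p$,
$$
\frac{1}{m^{n-p}}\Phi_m^*[Z]\longrightarrow\sT_{\trop(Z)},
\quad\text{as $m\to\infty$},
$$
in the weak sense of currents, and the weighted fan $\trop(Z)$ is balanced.
\end{mtheorem}

Our purpose is to show that Theorem~\ref{thm:intro} is the case of a point, with
parameters. Consider first the line $z_1+z_2+1=0$. It is the union of a compact
set and three punctured discs, one for each ray of the tropical line. The compact
set contributes nothing to the limit. On the disc where $z_1\to0$, the coordinate
$z_2$ stays near $-1$. After taking preimages, the $m$ values of $z_2$ above a
given $z_1$ therefore equidistribute on the unit circle, while $z_1$ fills up the
unit disc. This is precisely the tropical current of the corresponding ray.

\vskip 2mm
In general, we remove from $Z$ one piece for each $p$-dimensional cone of
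$\trop(Z)$. This piece is a branched covering of a product of punctured discs, its
number of sheets is the weight of the cone, and we apply the case of a point to
its fibres. All other terms are negligible for a single reason: a coordinate
projection of bounded degree sends their domain of integration into a set of
small measure. The same estimate shows that no mass escapes to infinity, which
gives the following.

\begin{mtheorem}\label{thm:intro_toric}
Let $Z$ be as above, and let $\bar Z$ be its closure in any smooth toric variety
$X$ with torus $(\C^*)^n$. Then
$$
\frac{1}{m^{n-p}}\Phi_m^*[\bar Z]\longrightarrow\overline{\sT}_{\trop(Z)},
\quad\text{as $m\to\infty$},
$$
weakly on $X$. Here $\Phi_m$ is extended continuously to $X$, and the bar on the
right denotes extension by zero.
\end{mtheorem}

When $X$ is projective and $\bar Z$ is a tropical compactification, this is
\cite[Theorem 2]{Bab23}.

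\vskip 2mm
Let us compare the argument with earlier work. The proof in \cite{Bab23} extracts
cluster values by compactness and then identifies them. Their support is found by
lower bounds on local masses, and their structure by Demailly's theorems of
support and Fourier analysis. Their weights are found by a cohomological
computation on a projective toric variety, which rests on \cite{BH17} and on
Demailly's regularisation theorem. None of these steps is needed here. The theorem
has since been developed and applied in \cite{BD25,BDG26}, but we know of no other
proof of it. The closest results that we know are the following.
\begin{itemize}
\item[(a)] Ducros, Hrushovski and Loeser \cite{DHL23} obtain non-archimedean
integrals as limits of complex integrals, working over a non-standard model of
$\C$. The principle that only the maximal faces contribute, and that their weights
appear as numbers of sheets, is already in their work.
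\item[(b)] Mikami \cite{Mik21} proves such limit formulas for the trivial
valuation, using resolution of singularities and logarithmic integrals on
semi-algebraic sets.
\end{itemize}
Both works treat forms whose coefficients depend only on the moduli of the
coordinates, and we use neither. We add two remarks on the ingredients.
\begin{itemize}
\item[(a)] Bounding the volume of an analytic set by counting sheets of
projections is classical; it is how Lelong's theorem is proved in
\cite[Section III.2]{Dem}. See \cite{MN13} for related bounds on amoebas. The
Riemann sums for points, and the idea of deducing balancing from closedness, are
from \cite{Bab14,Bab23}.
\item[(b)] The only result that we quote from tropical geometry is
Theorem~\ref{thm:tevelev}, which is already needed in \cite{Bab23} to define the
weights of $\trop(Z)$.
\end{itemize}

Sections~\ref{sec:currents} and~\ref{sec:tropical} fix the notation. In
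Section~\ref{sec:toric} we treat points and cut $Z$ into pieces.
Theorem~\ref{thm:intro} is proved, with a rate of convergence, in
Section~\ref{sec:proof}, and Theorem~\ref{thm:intro_toric} in
Section~\ref{sec:app}.

\section{Preliminaries on Integration Currents}\label{sec:currents}

Let $A$ be an analytic set of pure dimension $p$ in a complex manifold. Integrals
over $A$ are taken over its regular part. By Lelong's theorem
\cite[Theorem III.2.7]{Dem}, they define a closed positive current $[A]$. We
write $T=(\C^*)^n$. Since $\Phi_m$ is an unramified covering of $T$, we have
$\Phi_m^*[A]=[\Phi_m^{-1}(A)]$ for $A\subseteq T$.

\vskip 2mm
On $T$ we set $z_j=e^{-\zeta_j}$ with $\zeta_j=x_j+i\theta_j$, and use the flat
metric $\sum|d\zeta_j|^2$. The logarithm map is $\Log(z)=x\in\R^n$. The letters
$I,J$ always denote subsets of $\{1,\dots,n\}$ with $p$ elements. We write
$z_I=(z_j)_{j\in I}$, $x_I=(x_j)_{j\in I}$ and
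$d\zeta_I=\bigwedge_{j\in I}d\zeta_j$. Every $(p,p)$-form on $T$ can be written as
$$
\varphi=\sum_{I,J}f_{IJ}\,\omega_{IJ},\qquad
\omega_{IJ}:=2^{-p}\,i^{p^2}d\zeta_I\wedge d\bar\zeta_J .
$$
The form $\omega_{II}=\bigwedge_{j\in I}dx_j\wedge d\theta_j$ is the pullback by
$z_I$ of the flat volume $\lambda$ on $(\C^*)^p$. For $A\subseteq T$, the change
of variables formula therefore reads
\begin{equation}\label{eq:area}
\int_A f\,\omega_{II}
=\int_{(\C^*)^p}\Big(\sum_{z\in A,\ z_I=y}f(z)\Big)\,d\lambda(y),
\end{equation}
where $f$ is a Borel function, either non-negative or bounded with compact
support. The singular points of $A$ and the critical points of $z_I$ play no role,
as their image is a null set. In a holomorphic chart of the regular part of $A$ we
have $\omega_{IJ}=h_I\bar h_J\,dV$, where $h_I$ is the Jacobian of
$(\zeta_j)_{j\in I}$. Hence, by the Cauchy--Schwarz inequality, for Borel
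functions $u,v\geq0$,
\begin{equation}\label{eq:CS}
\int_A uv\,|\omega_{IJ}|\leq
\Big(\int_A u^2\,\omega_{II}\Big)^{1/2}\Big(\int_A v^2\,\omega_{JJ}\Big)^{1/2}.
\end{equation}

Let $\Delta_r=\{t\in\C:|t|<r\}$ and $\Delta_r^*=\Delta_r\setminus\{0\}$. We will
use the basic description of analytic sets as branched coverings.

\begin{theorem}[{\cite[Section 3.7]{Chi89}}]\label{thm:cover}
Let $\Omega\subseteq\C^{n-p}$ be open, and let $A$ be an analytic subset of
$\Delta_r^p\times\Omega$ of pure dimension $p$. If the projection
$A\longrightarrow\Delta_r^p$ is proper, then there is an integer $k\geq0$ such
that it is a $k$-sheeted covering over the complement of a nowhere dense analytic
subset of $\Delta_r^p$.
\end{theorem}

\section{Tropical Cycles and Tropical Currents}\label{sec:tropical}

A matrix in $\mathrm{GL}_n(\Z)$ defines a monomial change of coordinates on $T$.
It commutes with $\Phi_m$, and acts linearly on $\Log(z)$. A $k$-dimensional cone
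in $\R^n$ is \emph{unimodular} if such a change turns it into
$\R_{\geq0}^k\times\{0\}$. We then call the new coordinates \emph{adapted} to the
cone.

\vskip 2mm
Let $\Sigma$ be a $p$-dimensional fan of unimodular cones, let $\Sigma(k)$ be its
set of $k$-dimensional cones, and let integer weights $w_\sigma$ be given for
$\sigma\in\Sigma(p)$. Denote by $H_\sigma$ the linear span of a cone $\sigma$, and
by $\sigma^\circ$ its relative interior. The weighted fan is \emph{balanced}, or a
\emph{tropical cycle}, if
$$
\sum_{\sigma\in\Sigma(p),\ \sigma\supset\tau}w_\sigma\,u_{\sigma/\tau}\in H_\tau
\qquad\text{for all }\tau\in\Sigma(p-1),
$$
where $u_{\sigma/\tau}$ is the primitive generator of the ray of $\sigma$ not
contained in $\tau$.

\vskip 2mm
For $\sigma\in\Sigma(p)$, the set $\Log^{-1}(H_\sigma)$ is foliated by the
$(S^1)^n$-translates of the subtorus $\C^*\otimes(H_\sigma\cap\Z^n)$. Let
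$\sT_\sigma$ be the average of the integration currents along these leaves with
respect to the Haar probability measure, multiplied by the indicator function of
$\Log^{-1}(\sigma^\circ)$. The \emph{tropical current} of the weighted fan
\cite{Bab14,BH17} is $\sum_{\sigma\in\Sigma(p)}w_\sigma\sT_\sigma$.

\vskip 2mm
In coordinates adapted to $\sigma$, the leaves over $\sigma^\circ$ are the sets
$(\Delta_1^*)^p\times\{s\}$ with $s\in(S^1)^{n-p}$. Put $P=\{1,\dots,p\}$. All the
$\omega_{IJ}$ except $\omega_{PP}$ vanish on the leaves, so
\begin{equation}\label{eq:Tsigma}
\langle\sT_\sigma,\varphi\rangle=\int_{(\Delta_1^*)^p}F\,d\lambda,
\qquad F(y):=\int_{(S^1)^{n-p}}f_{PP}(y,s)\,d\mu(s).
\end{equation}
Here and below, $\mu$ is the Haar probability measure of a compact torus.

\section{The Toric Setting}\label{sec:toric}

\subsection{The Preimages of a Point}

We need the case of a point, \cite[Proposition 5.1]{Bab23}, in a uniform form.
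Powers of a point of a torus are taken coordinatewise.

\begin{lemma}\label{lem:roots}
If $a\in(\C^*)^q$ and $h$ is an $L$-Lipschitz function on $(\C^*)^q$, then
$$
\Big|\frac1{m^q}\sum_{b^m=a}h(b)-\int_{(S^1)^q}h\,d\mu\Big|
\leq\frac{L\,(|\Log(a)|+\pi\sqrt q)}{m}.
$$
\end{lemma}

\begin{proof}
The $m^q$ cubes of side $2\pi/m$ centred at the arguments of the roots $b$ tile
$(S^1)^q$, and each has measure $m^{-q}$. Every point of a cube is within
$(|\Log(a)|+\pi\sqrt q)/m$ of the corresponding root.
\end{proof}

\subsection{Cutting a Tropical Compactification}

From now on, $Z\subseteq T$ is an algebraic subvariety of pure dimension $p$. The
set $\trop(Z)$ is the Hausdorff limit, on compact sets, of $\frac1m\Log(Z)$.

\vskip 2mm
We follow \cite[Chapter 3]{CLS11} for toric varieties. For a unimodular fan
$\Sigma$, the manifold $X_\Sigma$ is covered by open sets $U_\tau$ and partitioned
into orbits $\cO(\tau)$, for $\tau\in\Sigma$. In coordinates adapted to
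$\tau\in\Sigma(k)$,
$$
U_\tau=\C^k\times(\C^*)^{n-k},\qquad\cO(\tau)=\{0\}\times(\C^*)^{n-k}.
$$
The orbit of a maximal cone is closed in $X_\Sigma$.

\begin{theorem}\label{thm:tevelev}
\begin{itemize}
\item[(a)] The set $\trop(Z)$ is the support of a unimodular fan of dimension $p$;
see \cite{Ber71,BG84,Jon16} and \cite[Theorem 11.1.9]{CLS11}.
\item[(b)] For any such fan $\Sigma$, the closure $\bar Z$ of $Z$ in $X_\Sigma$ is
compact; see \cite[Proposition 2.3]{Tev07}.
\end{itemize}
\end{theorem}

Fix any such $\Sigma$. As in \cite[Section 5.2]{Bab23}, the weight of
$\sigma\in\Sigma(p)$ is the intersection number of $\bar Z$ with $\cO(\sigma)$. In
adapted coordinates, and with $dd^c\log|z_j|=[z_j=0]$, this is
$$
w_\sigma:=\int_{U_\sigma}dd^c\log|z_1|\wedge\dots\wedge dd^c\log|z_p|\wedge[\bar Z].
$$
By definition, $\sT_{\trop(Z)}=\sum_{\sigma\in\Sigma(p)}w_\sigma\sT_\sigma$.

\begin{lemma}\label{lem:cut}
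There are $r\in(0,1)$ and a partition of $Z$ into Borel sets $Z_0$ and $Z_\sigma$,
for $\sigma\in\Sigma(p)$, with the following properties.
\begin{itemize}
\item[(a)] In coordinates adapted to $\sigma$, we have
$Z_\sigma\subseteq(\Delta_r^*)^p\times\Omega_\sigma$, where $\Omega_\sigma$ is
relatively compact in $(\C^*)^{n-p}$. Almost every fibre of
$Z_\sigma\longrightarrow(\Delta_r^*)^p$ has exactly $w_\sigma$ points.
\item[(b)] The set $\Log(Z_0)$ lies within a bounded distance of the union of the
cones of $\Sigma$ of dimension less than $p$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\sigma\in\Sigma(p)$ the set $\bar Z\cap\cO(\sigma)$ is compact. It thus lies
in $\{0\}\times\Omega_\sigma$ for some open, relatively compact
$\Omega_\sigma\subseteq(\C^*)^{n-p}$. The compact sets
$\{0\}\times\overline{\Omega}_\sigma$ lie in distinct orbits, and the compact sets
$\{0\}\times\partial\Omega_\sigma$ miss $\bar Z$. Hence, for small $r$, the open
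sets $V_\sigma:=\Delta_r^p\times\Omega_\sigma\subseteq U_\sigma$ are pairwise
disjoint, and $\bar Z$ misses $\Delta_r^p\times\partial\Omega_\sigma$. Set
$$
Z_\sigma:=Z\cap V_\sigma,\qquad Z_0:=Z\setminus\bigcup_\sigma V_\sigma .
$$

(a) By the choice of $r$, the projection $\pi:V_\sigma\longrightarrow\Delta_r^p$
is proper on $\bar Z\cap V_\sigma$. Let $k$ be the number of sheets given by
Theorem~\ref{thm:cover}, so that $\pi_*[\bar Z\cap V_\sigma]=k[\Delta_r^p]$. The
equality $k=w_\sigma$ is the usual description of an intersection number. Indeed,
the measure defining $w_\sigma$ is carried by $\bar Z\cap\cO(\sigma)$, and is
obtained from $[\bar Z]$ by the successive operations
$S\longmapsto dd^c(\log|z_j|\,S)$ for $j\leq p$. These commute with $\pi_*$, so the
image of that measure is
$k\,dd^c\log|z_1|\wedge\dots\wedge dd^c\log|z_p|=k\delta_0$.

(b) The compact set $\bar Z\setminus\bigcup V_\sigma$ meets only orbits
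$\cO(\tau)$ with $\dim\tau<p$. It is therefore a finite union of compact sets
$L_\tau\subseteq U_\tau$ with $\dim\tau<p$. On $L_\tau\cap T$, in coordinates
adapted to $\tau$, the function $x_j$ is bounded below for $j\leq\dim\tau$ and
bounded for $j>\dim\tau$. This says that $\Log(L_\tau\cap T)$ lies within a bounded
distance of $\tau$.
\end{proof}

\section{A Proof for Theorem~\ref{thm:intro}}\label{sec:proof}

We prove the following more precise statement.

\begin{theorem}\label{thm:main}
For every compact $K\subseteq T$ there is a constant $C$, depending on $Z$ and $K$,
such that
$$
\big|\big\langle m^{p-n}\Phi_m^*[Z]-\sT_{\trop(Z)},\varphi\big\rangle\big|
\leq C\,m^{-1/2}\,\|\varphi\|_{C^1}
$$
for all $m\geq1$ and all smooth $(p,p)$-forms $\varphi$ supported in $K$.
Moreover, $\Sigma$ with the weights $w_\sigma$ is balanced.
\end{theorem}

\begin{proof}
Assume that $\|\varphi\|_{C^1}\leq1$. The implied constants below are independent
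of $m$ and $\varphi$. We have
$$
\big\langle m^{p-n}\Phi_m^*[Z],\varphi\big\rangle
=\sum_Y\sum_{I,J}A_m(Y,I,J),\qquad
A_m(Y,I,J):=m^{p-n}\int_{\Phi_m^{-1}(Y)}f_{IJ}\,\omega_{IJ},
$$
where $Y$ runs over the pieces of Lemma~\ref{lem:cut}. For $Y=Z_0$ we expand
$\varphi$ in the standard coordinates, and for $Y=Z_\sigma$ in coordinates adapted
to $\sigma$.

\vskip 2mm
Step 1. Call a subset of $\R^p$ \emph{thin} if it lies within a bounded distance of
a finite union of linear hyperplanes. Lemma~\ref{lem:mass}(b) below shows that
$A_m(Y,I,J)=O(m^{-1/2})$ whenever $x_I(Y)$ or $x_J(Y)$ is thin. By
Lemma~\ref{lem:cut}(b), the set $x_I(Z_0)$ is thin for every $I$. If $I\neq P$,
then $x_I(Z_\sigma)$ is thin as well, since $I$ contains some $j>p$ and $x_j$ is
bounded on $Z_\sigma$. So only the terms $A_m(Z_\sigma,P,P)$ remain.

\vskip 2mm
Step 2. Put $D_m=(\Delta^*_{r^{1/m}})^p$. By \eqref{eq:area},
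$$
A_m(Z_\sigma,P,P)=\int_{D_m}\ \sum_{a:\ (y^m,a)\in Z_\sigma}
\Big(\frac1{m^{n-p}}\sum_{b^m=a}f_{PP}(y,b)\Big)\,d\lambda(y).
$$
For almost every $y\in D_m$ the outer sum has $w_\sigma$ terms, all with
$a\in\Omega_\sigma$. By Lemma~\ref{lem:roots}, each bracket equals $F(y)+O(1/m)$
uniformly, with $F$ as in \eqref{eq:Tsigma}. Both the bracket and $F(y)$ vanish for
$y$ outside the compact set $z_P(K)$. Finally, the part of $z_P(K)$ in
$(\Delta_1^*)^p\setminus D_m$ has measure $O(1/m)$, because
$0<x_j\leq|\log r|/m$ there for some $j\leq p$. Therefore
$$
A_m(Z_\sigma,P,P)=w_\sigma\int_{(\Delta_1^*)^p}F\,d\lambda+O(1/m)
=w_\sigma\langle\sT_\sigma,\varphi\rangle+O(1/m).
$$
Summing over $\sigma$ proves the estimate.

\vskip 2mm
Step 3. Being a weak limit of closed currents, $\sT_{\trop(Z)}$ is closed. The
balancing condition follows by Stokes' formula; see Lemma~\ref{lem:balanced} below.
\end{proof}

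\subsection{Counting Sheets}

\begin{lemma}\label{lem:mass}
\begin{itemize}
\item[(a)] There is a constant $d$ such that, for all $m$ and $I$ and every Borel
function $g\geq0$ on $\R^p$,
$$
m^{p-n}\int_{\Phi_m^{-1}(Z)}g(x_I)\,\omega_{II}\leq d\int_{\R^p}g .
$$
\item[(b)] Let $K\subseteq T$ be compact and $Y\subseteq Z$ Borel. If $x_I(Y)$ or
$x_J(Y)$ is thin, then
$$
m^{p-n}\int_{\Phi_m^{-1}(Y)\cap K}|\omega_{IJ}|=O(m^{-1/2}).
$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $Z$ is algebraic of dimension $p$, there is an integer $d_I$ such that
the fibres of $z_I:Z\longrightarrow(\C^*)^p$ over the complement of a hypersurface
have at most $d_I$ points. A point of $\Phi_m^{-1}(Z)$ above $y$ is given by a
point of $Z$ above $y^m$, together with $m$-th roots of its other $n-p$
coordinates. So for almost every $y$ there are at most $d_I\,m^{n-p}$ such points.
Now \eqref{eq:area} gives the claim with $d=(2\pi)^p\max_Id_I$.

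(b) By symmetry, assume that $x_I(Y)$ is thin, and let $E=\Phi_m^{-1}(Y)\cap K$.
The sets $x_I(E)$ and $x_J(E)$ lie in a fixed ball. Since
$x_I(E)\subseteq\frac1m x_I(Y)$, the first also lies within $O(1/m)$ of finitely
many fixed hyperplanes, hence in a compact set of volume $O(1/m)$. Applying (a) to
indicator functions, we get
$$
m^{p-n}\int_E\omega_{II}=O(1/m),\qquad m^{p-n}\int_E\omega_{JJ}=O(1),
$$
and we conclude by \eqref{eq:CS}.
\end{proof}

\subsection{The Balancing Condition}

The next lemma is one direction of a theorem in \cite{Bab14}. It plays no part in
the convergence, and we prove it to keep the article self-contained.

\begin{lemma}\label{lem:balanced}
If $\sum_\sigma w_\sigma\sT_\sigma$ is closed, then the weighted fan $\Sigma$ is
balanced.
\end{lemma}

\begin{proof}
Take coordinates adapted to $\tau\in\Sigma(p-1)$, and fix $j\geq p$. Let
$\chi\geq0$ be a test function on $\R^n$ which is positive at a point of
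$\tau^\circ$, and whose support meets only those cones of $\Sigma$ that contain
$\tau$. Put
$$
\psi=\chi(x)\,dx_1\wedge d\theta_1\wedge\dots\wedge dx_{p-1}\wedge d\theta_{p-1}
\wedge d\theta_j .
$$
For $\sigma\supset\tau$, each leaf of $\sT_\sigma$ is parametrised by
$$
\zeta=\sum_{k<p}(s_k+it_k)\,e_k+(s_p+it_p)\,u_{\sigma/\tau}+ic,
\qquad s\in\R_{>0}^p,\quad t\in(\R/2\pi\Z)^p,
$$
where $e_1,\dots,e_n$ is the standard basis and $c\in\R^n$ is constant. The support
of $\psi$ meets the boundary of the leaf only along $s_p=0$. There $\psi$ restricts
to
$$
(u_{\sigma/\tau})_j\,\chi\,ds_1\wedge dt_1\wedge\dots\wedge ds_{p-1}\wedge
dt_{p-1}\wedge dt_p .
$$
By Stokes' formula,
$$
0=\sum_\sigma w_\sigma\langle\sT_\sigma,d\psi\rangle
=-(2\pi)^p\Big(\int_\tau\chi\Big)\sum_{\sigma\supset\tau}w_\sigma\,(u_{\sigma/\tau})_j .
$$
The last sum thus vanishes for every $j\geq p$, which is the balancing condition
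at~$\tau$.
\end{proof}

\section{An Application to Toric Varieties}\label{sec:app}

\begin{proof}[Proof of Theorem~\ref{thm:intro_toric}]
The assertion is local. Up to a monomial change of coordinates, each affine toric
chart of $X$ is an open set $\C^k\times(\C^*)^{n-k}$ of $\C^n$, on which $\Phi_m$
is still the coordinatewise $m$-th power. We may therefore assume that $X=\C^n$.
The map $\Phi_m$ is finite, so $\Phi_m^{-1}(\bar Z\setminus Z)$ has dimension less
than $p$, and $\Phi_m^*[\bar Z]=[\Phi_m^{-1}(\bar Z)]$ is integration over
$\Phi_m^{-1}(Z)$. The fan $\Sigma$ is that of Section~\ref{sec:toric}, and has no
relation to $X$.

\vskip 2mm
Let $\varphi$ be a smooth $(p,p)$-form with compact support in a polydisc
$B=\Delta_{e^\rho}^n$. Define an integrable function $g$ on $\R^p$ by
$g(s)=e^{-2(s_1+\dots+s_p)}$ on $(-\rho,\infty)^p$, and $g=0$ elsewhere. Since
$dz_j=-z_j\,d\zeta_j$, on $B\cap T$ we have
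\begin{equation}\label{eq:decay}
g(x_I)\,\omega_{II}=\bigwedge_{j\in I}\frac i2\,dz_j\wedge d\bar z_j,
\qquad |f_{IJ}|\leq C\,g(x_I)^{1/2}g(x_J)^{1/2}
\end{equation}
for a constant $C$. By Lemma~\ref{lem:mass}(a), the Euclidean masses of the
currents $m^{p-n}\Phi_m^*[Z]$ in $B\cap T$ are bounded. Their limit
$\sT_{\trop(Z)}$ thus has finite mass in $B\cap T$, and its extension by zero is
defined.

\vskip 2mm
We claim that, for each $I$,
$$
\varepsilon_I(R):=\limsup_{m\to\infty}\ m^{p-n}
\int_{\Phi_m^{-1}(Z)\cap\{|x|\geq R\}}g(x_I)\,\omega_{II}\longrightarrow0,
\quad\text{as $R\to\infty$}.
$$
By Lemma~\ref{lem:cut}, the set $\Log(Z)$ lies within some distance $c$ of the
support of $\Sigma$. So each $x\in\Log(\Phi_m^{-1}(Z))$ is within $c/m$ of a cone
$\sigma\in\Sigma$. Suppose that $|x|\geq R$. There are two cases.
\begin{itemize}
\item[(a)] The projection $v\longmapsto v_I$ is injective on $H_\sigma$. Then
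$|v_I|\geq\delta|v|$ on $H_\sigma$, with one $\delta>0$ for all such cones. Hence
$|x_I|\geq\delta(R-c)-c$.
\item[(b)] It is not injective. Then $x_I$ is within $c/m$ of one of finitely many
fixed proper subspaces of $\R^p$. The integral of $g$ over these neighbourhoods
tends to $0$ as $m\to\infty$.
\end{itemize}
Lemma~\ref{lem:mass}(a) now gives
$\varepsilon_I(R)\leq d\int_{|s|\geq\delta(R-c)-c}g$, and the claim follows.

\vskip 2mm
Let $0\leq\chi_R\leq1$ be a test function on $T$ equal to $1$ on $\{|x|\leq R\}$.
Apply Theorem~\ref{thm:main} to $\chi_R\varphi$, and \eqref{eq:CS} and
\eqref{eq:decay} to $(1-\chi_R)\varphi$. This yields
$$
\limsup_{m\to\infty}\big|\langle m^{p-n}\Phi_m^*[\bar Z],\varphi\rangle
-\langle\sT_{\trop(Z)},\chi_R\varphi\rangle\big|
\leq C\sum_{I,J}\varepsilon_I(R)^{1/2}\varepsilon_J(R)^{1/2}.
$$
As $R\to\infty$ the right-hand side tends to $0$, while
$\langle\sT_{\trop(Z)},\chi_R\varphi\rangle$ tends to
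$\langle\overline{\sT}_{\trop(Z)},\varphi\rangle$ by dominated convergence.
\end{proof}

\end{document}
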